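\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[width=15cm,height=24cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\indi}{\boldsymbol 1}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Crt}{\mathop{\mathrm{Crt}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}

\begin{document}

\title{Moments and large deviations of the complexity of spherical spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

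\begin{abstract}
We compute, at exponential scale, all positive moments of the number of critical points and of the number of local minima of the spherical $p$-spin model, for every $p\ge3$ and every energy level. When the complexity is nonnegative, the moment of order $s$ grows like the $s$-th power of the mean up to $s=o(N)$, and this range is optimal. The upper deviations of the complexity have speed $N^2$. The lower deviations of the number of local minima have speed at least $N^{p/2}$. The first speed is sharp for all $p$, and the second for even $p$. Low-lying saddles behave differently: their upper deviations pass from speed $N$ to speed $N^2$. The main tool is a comparison between the many-point Kac--Rice integrals of the model in two different dimensions.
\end{abstract}
\maketitle

\section{Introduction}

How far can the number of critical points of a random function in high dimension stray from its mean? What does an atypical value cost? Does the cost depend on the index? We study these questions for the spherical $p$-spin model with $p\ge3$, in dimension $N\to\infty$.

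Auffinger, Ben Arous and \v Cern\'y \cite{ABC13} found the complexity of this model, that is, the exponential growth rate of the mean number of critical points below a given energy, with or without a prescribed index. A related use of random matrices appears in the earlier work of Fyodorov \cite{Fyo04}. Subag \cite{Sub17} proved that above the ground state the second moment of the total number matches the squared mean at exponential scale. He also proved that their ratio tends to one below the threshold energy. Subag and Zeitouni \cite{SZ21} obtained this ratio at all higher energies for $p\ge32$, and Auffinger and Gold \cite{AG20} proved the exponential matching for saddles of fixed index. We refer to \cite{Sub26} for a survey, and to \cite{CLS26} for recent work on the mean under non-Gaussian disorder. Higher moments are used in physics, where they are evaluated under a replica ansatz \cite{RBBC19}. We know of no earlier rigorous asymptotics beyond the second moment, and of no earlier superexponential bound on the deviations of the complexity.

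We determine the growth rate of all moments of order $o(N)$. The Kac--Rice formula writes the $m$-th moment as an integral over $m\times m$ overlap matrices, and there are two obstacles. The first is to maximize the integrand. A Gram--Schmidt procedure reduces this to an inequality in one real variable. The second is that the integrand is singular near degenerate overlap matrices, while $m$ must be taken proportional to $N$. Here we compare it with the integrand of the same model restricted to dimension $5m$, whose integral is bounded for algebraic reasons. The idea of controlling a Kac--Rice density by that of a polynomial field subject to B\'ezout's bound is due to Gass and Stecconi \cite{GS24}, who used it in fixed dimension to prove that moments are finite.

For the lower deviations we combine Gaussian concentration with the existence of a well-spread family of stable critical points. That many nearly orthogonal configurations improve concentration is an idea of Subag \cite{Sub24}. Huang and Sellke \cite{HS23} used it to obtain deviations of speed at least $N^2$ for the ground state energy. The persistence of deep minima under a perturbation of the disorder was exploited in \cite{SZ17}.

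Section~\ref{s:results} contains the results, and also says what we do not prove. Section~\ref{s:central} proves the central estimate, Theorem~\ref{t:central}. In Section~\ref{s:moments} we deduce the asymptotics of the moments and the bounds on upper deviations. Section~\ref{s:lower} treats the lower deviations. In Section~\ref{s:opt} we construct the rare events which show that the speeds are optimal. The estimates on random determinants are collected in Appendix~\ref{a:det}.

\section{Notations and main results}
\label{s:results}

Fix an integer $p\ge3$. The Hamiltonian is
\[
H_{N,p}(\boldsymbol\sigma)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p=1}^N J_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\qquad \boldsymbol\sigma\in S^{N-1}(\sqrt N),
\]
with independent standard Gaussian coefficients. For $u\in(-\infty,\infty]$, let $\Crt_N(u)$ be the number of critical points with $H_{N,p}<Nu$, and let $\Crt_{N,k}(u)$ be the number of those which have index $k$. Set $E_\infty=2\sqrt{(p-1)/p}$ and
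\[
I_1(u)=\frac2{E_\infty^2}\int_u^{-E_\infty}\sqrt{z^2-E_\infty^2}\,\d z\quad(u\le-E_\infty),
\qquad I_1(u)=0\quad(u>-E_\infty).
\]
The complexity functions are
\begin{align*}
\Theta_p(u)&=\tfrac12\log(p-1)-\frac{p-2}{4(p-1)}(u\wedge0)^2-I_1(u),\\
\Theta_{k,p}(u)&=\Theta_p\big(u\wedge(-E_\infty)\big)-kI_1(u),
\end{align*}
and $-E_0<-E_\infty$ is the zero of $\Theta_p$. Theorems 2.5 and 2.8 of \cite{ABC13} state that, for fixed $k$,
\begin{equation}\label{e:ABC}
\lim_{N\to\infty}\frac1N\log\E\Crt_{N,k}(u)=\Theta_{k,p}(u),\qquad
\lim_{N\to\infty}\frac1N\log\E\Crt_N(u)=\Theta_p(u).
\end{equation}
Theorem 2.14 of \cite{ABC13} states that, for fixed $k$ and $u>-E_\infty$,
\begin{equation}\label{e:ABC2}
\Pro\big[\Crt_{N,k}(\infty)\ne\Crt_{N,k}(u)\big]\le e^{-cN^2}.
\end{equation}
Here and below, estimates hold for $N$ large enough, and $c,C$ are positive constants which do not depend on $N$. We write $a^+=\max(a,0)$.

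Our central estimate bounds the moments up to an order proportional to $N$.

\begin{theorem}\label{t:central}
There are $C,\delta_0>0$, depending only on $p$, such that for $0<\delta\le\delta_0$, $N\ge N_0(p,\delta)$, all $u$ and all $0<s\le\lfloor\delta N\rfloor$,
\[
\E\big[\Crt_N(u)^s\big]\le\exp\big\{sN\big(\Theta_p(u)^++C\delta^{1/3}\big)\big\}.
\]
\end{theorem}

It allows us to extend \eqref{e:ABC} to all moments.

\begin{theorem}\label{t:moments}
Let $(Z_N,\Theta)$ be either $(\Crt_N(u),\Theta_p(u))$ or $(\Crt_{N,k}(u),\Theta_{k,p}(u))$, where in the second case $k=0$ or $u\ge-E_\infty$. Then, for every real $s>0$,
\[
\lim_{N\to\infty}\frac1N\log\E\big[Z_N^s\big]=
\begin{cases}s\Theta,&\text{if }\Theta\ge0,\\ \Theta,&\text{if }\Theta<0.\end{cases}
\]
If $\Theta\ge0$, then also $(s_NN)^{-1}\log\E[Z_N^{s_N}]\to\Theta$ whenever $1\le s_N=o(N)$.
\end{theorem}

The next theorem gives the speed of the upper deviations.

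\begin{theorem}\label{t:upper}
Fix $u$, $\theta$ and $k\ge0$.
\begin{itemize}
\item[(a)] The probability $\Pro[\Crt_N(u)\ge e^{N\theta}]$ is at most $e^{-cN^2}$ if $\theta>\Theta_p(u)^+$, and at least $e^{-CN^2}$ if $\theta<\Theta_p(0)$.
\item[(b)] The probability $\Pro[\Crt_{N,k}(u)\ge e^{N\theta}]$ is at most $e^{-cN^2}$ if $\theta>\Theta_{0,p}(u)^+$, and at least $e^{-CN^2}$ if $\theta<\Theta_{0,p}(-E_\infty)$.
\item[(c)] If $k\ge1$ and $\Theta_{k,p}(u)^+<\theta<\Theta_{0,p}(u)$, then
\[
e^{-CN}\le\Pro\big[\Crt_{N,k}(u)\ge e^{N\theta}\big]\le e^{-cN}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The speed $N^2$ is thus exact in (a) for $u<0$, and in (b) for $u<-E_\infty$. The condition $s_N=o(N)$ in Theorem~\ref{t:moments} is of the optimal order. Indeed, for $u<0$ and $\Theta_p(u)^+<\theta<\Theta_p(0)$, part (a) gives $\E[\Crt_N(u)^s]\ge e^{sN\theta-CN^2}$. So the conclusion fails when $s_N$ is a large multiple of $N$.
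\end{remark}

The restriction on $k$ in Theorem~\ref{t:moments} is also necessary. The second moment of the number of low-lying saddles matches the squared mean when $\Theta_{k,p}(u)>0$ \cite{AG20}, but the high moments are governed by the complexity of the minima.

\begin{corollary}\label{c:saddles}
Let $k\ge1$ and $-E_0<u<-E_\infty$, so that $\Theta_{k,p}(u)<\Theta_{0,p}(u)$. Then
\[
\lim_{s\to\infty}\liminf_{N\to\infty}\frac{\log\E[\Crt_{N,k}(u)^s]}{sN}
=\lim_{s\to\infty}\limsup_{N\to\infty}\frac{\log\E[\Crt_{N,k}(u)^s]}{sN}=\Theta_{0,p}(u).
\]
\end{corollary}

We finally turn to the lower deviations, whose speed depends on $p$.

\begin{theorem}\label{t:lower}
Let $u>-E_0$.
\begin{itemize}
\item[(a)] If $0<\theta<\Theta_{0,p}(u)$, then
\[
\exp\{-CN^{\lceil p/2\rceil}\}\le\Pro\big[\Crt_{N,0}(u)\le e^{N\theta}\big]\le\exp\{-cN^{p/2}\}.
\]
In particular, the upper bound holds for $\Crt_N(u)$ when $u\le-E_\infty$.
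\item[(b)] If $p\ge8$ and $0<\theta<\Theta_p(u)$, then $\Pro[\Crt_N(u)\le e^{N\theta}]\le\exp\{-cN^{(p-7)/2}\}$.
\end{itemize}
\end{theorem}

\begin{remark}
For all $p\ge3$ and $u>-E_0$, the variable $N^{-1}\log\Crt_{N,0}(u)$ therefore concentrates at $\Theta_{0,p}(u)$ at a speed larger than $N$. When $p$ is even and $u<-E_\infty$, the speeds of both tails are determined: $N^2$ above and $N^{p/2}$ below.

Several questions are left open. For odd $p$, the two bounds in Theorem~\ref{t:lower}(a) differ by a factor $\sqrt N$ in the exponent. Part (b) is superexponential only for $p\ge10$, and we do not expect it to be sharp. We prove no lower deviation bound for $k\ge1$. For the total number $\Crt_N(\infty)$ we do not know whether the speed $N^2$ is attained, and we do not compute any of the rate functions.
\end{remark}

\section{Proof of the central estimate}
\label{s:central}

In this section the constants $c,C$ depend only on $p$.

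Let $\mathcal P$ be the space of homogeneous polynomials of degree $p$ on $\R^N$. We identify $G\in\mathcal P$ with its symmetric $p$-linear form, and $\|G\|$ is the Hilbert--Schmidt norm of this form. We work on the unit sphere with
\[
F(x)=\frac{H_{N,p}(\sqrt N x)}{N\sqrt{p(p-1)}}.
\]
Then $\sqrt{p(p-1)N}\,F$ is a standard Gaussian vector in $\mathcal P$, and
\begin{equation}\label{e:cov}
N\,\E\big[\partial_eF(x)\,\partial_{e'}F(x')\big]
=\frac{\<e,e'\>\<x,x'\>^{p-1}}{p-1}+\<e,x'\>\<e',x\>\<x,x'\>^{p-2}.
\end{equation}
The symbols $\nabla,\nabla^2$ denote Euclidean derivatives. A unit vector $x$ is critical when $\nabla F(x)=\lambda x$. We call $\lambda=pF(x)$ its \emph{multiplier}. Its Hessian is $M=\nabla^2F(x)|_{x^\perp}-\lambda$, and it is counted in $\Crt_N(u)$ when $\lambda<\hat u:=2u/E_\infty$. Almost surely, all critical points are nondegenerate.

We write $\GOE_d$ for the law of the symmetric $d\times d$ matrix with independent centered Gaussian entries, of variance $1/N$ above the diagonal and $2/N$ on it. The normalization involves $N$, not $d$.

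Let $U$ be a subspace, and let $e$ run through an orthonormal basis of $U^\perp$. The polynomial $F|_U$, the polynomials $\phi_e=\partial_eF|_U$, and the field $W(x)=\nabla^2F(x)|_{U^\perp}$, $x\in U$, involve disjoint sets of coefficients. They are therefore independent. Each $\phi_e$ has covariance $\<y,y'\>^{p-1}/((p-1)N)$, and $W(x)$ has law $\GOE_{N-\dim U}$ for each unit vector $x\in U$.

\begin{lemma}\label{l:milnor}
A subspace $U$ of dimension $d$ contains at most $(2p)^{d+1}$ nondegenerate critical points of any given $G\in\mathcal P$.
\end{lemma}

\begin{proof}
They give isolated points of $\{(x,\lambda)\in U\times\R:\nabla G(x)=\lambda x,\ |x|^2=1\}$. By Milnor's theorem \cite{Mil64}, a subset of $\R^{d+1}$ defined by polynomial equations of degree at most $p$ has at most $p(2p-1)^d$ connected components.
\end{proof}

\subsection{The Kac--Rice formula for linearly independent points}

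Let $x_1,\dots,x_m$ be linearly independent unit vectors. Let $R=(\<x_i,x_j\>)$ be their overlap matrix and $U$ their span. Choose linear forms with $\ell_i(x_j)=\indi_{i=j}$. Since $p\ge3$, for any linear form $\ell$ the gradient of $\ell_i^{p-1}\ell$ vanishes at $x_j$ for $j\ne i$. At $x_i$ it equals $\ell+(p-1)\ell(x_i)\ell_i$, which can be any vector. Hence the Gaussian vector $(\nabla F(x_i))_{i\le m}$ is nondegenerate. We write the density of $(\nabla(F|_U)(x_i))_{i\le m}$ at the point $(\lambda_ix_i)_{i\le m}$ as
\[
\varphi_R\,e^{-N\mathcal Q_R(\lambda)/2},
\]
where $\mathcal Q_R$ is a positive quadratic form on $\R^m$. Define
\begin{gather*}
a_i=\operatorname{dist}\big(x_i,\operatorname{span}\{x_j\}_{j<i}\big)^2,\qquad
b_i=\operatorname{dist}\big(x_i^{\otimes(p-1)},\operatorname{span}\{x_j^{\otimes(p-1)}\}_{j<i}\big)^2,\\
t_i=(p-1)a_i/b_i .
\end{gather*}

For $m<d\le N$, let $\mathcal X_d$ be the set of linearly independent $m$-tuples of critical points of $F|_{\R^d}$, and let $M_i^d$ be the corresponding Hessians. Let $\E_{R,\lambda}$ be the expectation given $\nabla F(x_i)=\lambda_ix_i$, $i\le m$, for a fixed tuple in $\R^m$ with overlap matrix $R$. Put $\omega_j=2\pi^{j/2}/\Gamma(j/2)$.

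\begin{lemma}\label{l:KR}
For every measurable, rotation invariant weight $w=w(X,F|_{\R^d})\ge0$,
\begin{equation}\label{e:KR}
\E\sum_{X\in\mathcal X_d}w
=c_{d,m}\iint e^{-N\mathcal Q_R(\lambda)/2}\prod_{i=1}^mt_i^{(d-m)/2}\;
\E_{R,\lambda}\Big[w\prod_{i=1}^m|\det M_i^d|\Big]\,\d\lambda\,\mu(\d R).
\end{equation}
Here $c_{d,m}=(N/2\pi)^{m(d-m)/2}\prod_{j=0}^{m-1}\omega_{d-j}$, and $\mu(\d R)=\varphi_R(\det R)^{-1/2}\,\d R$ is a measure on the positive definite matrices with unit diagonal which does not depend on $d$.
\end{lemma}

\begin{proof}
We apply the Kac--Rice formula \cite[Chapter 6]{AW09} to $(X,\lambda)\mapsto(\nabla F(x_i)-\lambda_ix_i)_{i\le m}$, in dimension $d$. At a zero, its Jacobian has modulus $\prod|\det M_i^d|$. The equations are affine and surjective in the finite-dimensional variable $F$, so the formula is an instance of the coarea formula and holds for measurable weights.

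The vectors $(\phi_e(x_i))_{i\le m}$ are independent, and the matrix $(R_{ij}^{p-1})$ has determinant $\prod b_i$. The density of the gradients at $(\lambda_ix_i)_i$ is therefore
\begin{equation}\label{e:dens}
\varphi_R\,e^{-N\mathcal Q_R(\lambda)/2}\prod_{i=1}^m\Big(\frac{(p-1)N}{2\pi b_i}\Big)^{(d-m)/2}.
\end{equation}
The image of the surface measure of $(S^{d-1})^m$ under $X\mapsto R$ is $\prod_{j<m}\omega_{d-j}\,(\det R)^{(d-m-1)/2}\,\d R$. Since $\det R=\prod a_i$, the formula follows.
\end{proof}

The following lemma is all that we need to know about the overlap matrix.

\begin{lemma}\label{l:GS}
We have $0<t_i\le p-1$, and
\[
\mathcal Q_R(\lambda)\ge\sum_{i=1}^m\frac{t_i}{1+t_i}\lambda_i^2 .
\]
\end{lemma}

\begin{proof}
Let $V=\operatorname{span}\{x_j\}_{j<i}$. The squared distance from $x_i^{\otimes(p-1)}$ to $V^{\otimes(p-1)}$ is $1-(1-a_i)^{p-1}\ge a_i$. Hence $b_i\ge a_i$, which is the first claim.

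Let $e_1,\dots,e_m$ be the Gram--Schmidt orthonormalization of $x_1,\dots,x_m$. Choose $\gamma_{ij}$, $j\le i$, with $\gamma_{ii}=1$ and $|\sum_j\gamma_{ij}x_j^{\otimes(p-1)}|^2=b_i$, and set
\[
Y_i=\sum_{j\le i}\gamma_{ij}\,\partial_{e_i}F(x_j).
\]
Recall that $e_i\perp x_j$ for $j<i$. By \eqref{e:cov}, the $Y_i$ are uncorrelated and $N\Var Y_i=b_i/(p-1)+a_i$. If $\nabla F(x_j)=\lambda_jx_j$ for all $j$, then $Y_i=\lambda_i\sqrt{a_i}$. Bessel's inequality gives $N\mathcal Q_R(\lambda)\ge\sum_i\lambda_i^2a_i/\Var Y_i$, which is the second claim.
\end{proof}

Let $\Omega(\lambda)=\int\log|y-\lambda|\,\mu_{\rm sc}(\d y)$, where $\mu_{\rm sc}$ is the semicircle law on $[-2,2]$. It equals $\lambda^2/4-1/2$ for $|\lambda|\le2$, and $z^2/2-\log z$ for $|\lambda|=z+1/z$ with $0<z\le1$. Define
\[
\Psi(t,\lambda)=\frac{1+\log t}2+\Omega(\lambda)-\frac{t\lambda^2}{2(1+t)},\qquad
\Sigma(\lambda)=\Psi(p-1,\lambda).
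\]
From the explicit formulas,
\begin{equation}\label{e:ThetaSigma}
\Theta_p(u)=\sup_{\lambda<\hat u}\Sigma(\lambda),\qquad
\Theta_{0,p}(u)=\sup_{\lambda<\hat u\wedge(-2)}\Sigma(\lambda).
\end{equation}
The function $\Psi(t,\cdot)$ is familiar as the complexity, at a given multiplier, of a mixed spherical model with $\xi''(1)/\xi'(1)=t$; see \cite{AB13,BCNS22}.

\begin{lemma}\label{l:Psi}
For $0<t\le p-1$ and all $\lambda$, we have $\Psi(t,\lambda)\le\Sigma(\lambda)^+$. If $\Sigma(\lambda_0)>0$, there is $c_0>0$ such that
\[
\Psi(t,\lambda)\le\Sigma(\lambda)-c_0(p-1-t)\qquad\text{for }1\le t\le p-1,\ |\lambda-\lambda_0|\le c_0 .
\]
\end{lemma}

\begin{proof}
The derivative $\partial_t\Psi$ has the sign of $(1+t)^2-\lambda^2t$. If $|\lambda|\le2$, this is positive for $t\ne1$. If $|\lambda|=z+1/z$ with $z<1$, it equals $(t-z^2)(t-z^{-2})$, and substitution gives $\Psi(z^2,\lambda)=0$. So in this case $\Psi\le0$ on $(0,z^{-2}]$, and $\partial_t\Psi>0$ on $(z^{-2},\infty)$. This proves the first claim.

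If $\Sigma(\lambda_0)>0$, it also shows that $\partial_t\Psi(p-1,\lambda_0)>0$ and that $\Psi(t,\lambda_0)<\Sigma(\lambda_0)$ for $t<p-1$. The second claim follows by compactness.
\end{proof}

\subsection{Comparison of two dimensions}

From now on $\delta$ is small, $N\ge N_0(p,\delta)$, and
\[
m=\lfloor\delta N\rfloor,\qquad n=5m,\qquad
D_R(\lambda)=\E_{R,\lambda}\Big[\prod_{i=1}^m|\det M_i^n|\Big].
\]
Let $A_i$ be the restriction of $M_i^d$ to $U\cap x_i^\perp$. It depends only on $F|_U$. Let $w_0$ be the indicator of the event that $\|A_i+\lambda_i\|_\HS\le4p\sqrt N$ for all $i$.

\begin{lemma}\label{l:compare}
Uniformly in $R$ and $\lambda\in\R^m$,
\[
\E_{R,\lambda}\Big[w_0\prod_{i=1}^m|\det M_i^N|\Big]
\le D_R(\lambda)\prod_{i=1}^m\exp\big\{(N-n)\Omega(\lambda_i)+C\delta^{1/3}N\big\}.
\]
\end{lemma}

\begin{proof}
We condition also on $F|_U$, assume that $w_0=1$, and prove the inequality for the conditional expectations. The polynomials $\phi_e$ are now conditioned to vanish at $x_1,\dots,x_m$. Let $\Gamma_i/N$ be the conditional covariance of $\nabla\phi_e(x_i)$ restricted to $U\cap x_i^\perp$. Without the conditioning this covariance is $I/N$, so $\Gamma_i\le I$. Moreover $\Gamma_i$ is invertible. Indeed, if $\ell(x_i)=0$, then $\ell_i^{p-2}\ell$ vanishes at every $x_j$ and has gradient $\ell$ at $x_i$.

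For $d\in\{n,N\}$ we can therefore write $\det M_i^d=\det\Gamma_i\,\det\widehat M_i^d$, where
\[
\widehat M_i^d=\begin{pmatrix}\widetilde A_i&B_i^T\\B_i&W_i-\lambda_i\end{pmatrix},
\qquad \widetilde A_i=\Gamma_i^{-1/2}A_i\Gamma_i^{-1/2}.
\]
The $(d-m)\times(m-1)$ matrix $B_i$ has independent $\mathcal N(0,1/N)$ entries, $W_i$ has law $\GOE_{d-m}$, and the family $(W_i)$ is independent of the family $(B_i)$. Matrices with different $i$ may be correlated.

H\"older's inequality and Lemma~\ref{l:block}(a) give
\[
\E\prod_i|\det\widehat M_i^N|\le\prod_i|\det(\widetilde A_i+\ii)|\,e^{(N-m)\Omega(\lambda_i)+C\delta^{1/3}N}.
\]
In dimension $n$, all the $B_i$ satisfy \eqref{e:Bgood} with probability at least $1/2$. We restrict to this event and apply Jensen's inequality conditionally on $(B_i)$. By Lemma~\ref{l:block}(b),
\[
\E\prod_i|\det\widehat M_i^n|\ge\frac12\prod_i|\det(\widetilde A_i+\ii)|\,(1+\lambda_i^2)^{-q_i}\,e^{(n-m)\Omega(\lambda_i)-C\delta^{1/3}N},
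\]
where $q_i$ is the number of eigenvalues of $\widetilde A_i$ in $(-2,2)$.

It remains to show that $q_i\log(1+\lambda_i^2)\le C\delta^{1/3}N$. If $|\lambda_i|\le1/\delta$, this follows from $q_i\le m$. Suppose that $|\lambda_i|>1/\delta$. Since $\Gamma_i\le I$, each singular value of $A_i$ is at most the corresponding one of $\widetilde A_i$. Thus $A_i+\lambda_i$ has at least $q_i$ eigenvalues of modulus at least $|\lambda_i|/2$. As $w_0=1$, we get $q_i\le64p^2N/\lambda_i^2$, which suffices.
\end{proof}

In dimension $n$, the multipliers are typically smaller by a factor $\sqrt{n/N}$. The next lemma shows that undoing this factor costs little.

\begin{lemma}\label{l:scale}
Uniformly in $R$,
\[
\int e^{-n\mathcal Q_R(\lambda)/2}D_R(\lambda)\,\d\lambda
\le e^{C\delta^{1/3}mN}\int e^{-N\mathcal Q_R(\lambda)/2}D_R(\lambda)\,\d\lambda .
\]
\end{lemma}

\begin{proof}
Let $\tau=\sqrt{n/N}$ and $K=m(n-1)$. Every polynomial $P$ of degree at most $K$ satisfies
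\begin{equation}\label{e:remez}
|P(1)|\le\frac{2(K+1)}\tau\Big(\frac{4e}\tau\Big)^K\int_{\tau/2}^\tau|P(s)|\,\d s .
\end{equation}
To see this, interpolate $P$ at the nodes $\tau/2+(j+y)\Delta$, $0\le j\le K$, where $\Delta=\tau/(2K+2)$ and $y\in[0,1]$. The $j$-th Lagrange polynomial has modulus at most $\Delta^{-K}/(j!(K-j)!)\le(4e/\tau)^K$ at the point $1$. Then integrate over $y$.

Under $\E_{R,\lambda}$, the polynomial $F$ is the sum of a deterministic term, linear in $\lambda$, and of a centered Gaussian term whose law does not depend on $\lambda$. Fix the latter and replace $\lambda$ by $s\lambda$. Then $\prod_i\det M_i^n$ is a polynomial in $s$ of degree at most $K$. Taking expectations, we see that \eqref{e:remez} holds with $D_R(s\lambda)$ in place of $|P(s)|$. For $\tau/2\le s\le\tau$, a change of variables gives
\[
\int e^{-n\mathcal Q_R(\lambda)/2}D_R(s\lambda)\,\d\lambda
\le(2/\tau)^m\int e^{-N\mathcal Q_R(\lambda)/2}D_R(\lambda)\,\d\lambda .
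\]
Since $K\log(4e/\tau)\le C\delta\log(1/\delta)\,mN$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:central}]
By Jensen's inequality it suffices to treat $s=m$. Let $Y$ be the number of tuples in $\mathcal X_N$ with $w_0=1$ and $\lambda_i<\hat u$ for all $i$.

We first compare the constants in \eqref{e:KR}. Using $x^{-1/2}(x/e)^x\le\Gamma(x)\le x^x$ for $x\ge1$, we find
\[
\frac{c_{N,m}}{c_{n,m}}=\prod_{j=0}^{m-1}\Big(\frac N2\Big)^{(N-n)/2}\frac{\Gamma((n-j)/2)}{\Gamma((N-j)/2)}\le\big(\sqrt N\,e^{N/2}\big)^m .
\]
Next, by Lemmas~\ref{l:GS} and \ref{l:Psi} and by \eqref{e:ThetaSigma}, if all $\lambda_i<\hat u$, then
\[
e^{-(N-n)\mathcal Q_R(\lambda)/2}\prod_{i=1}^m\big(\sqrt{e\,t_i}\,e^{\Omega(\lambda_i)}\big)^{N-n}
\le\prod_{i=1}^me^{(N-n)\Psi(t_i,\lambda_i)}\le e^{mN\Theta_p(u)^+}.
\]
We insert these two bounds and Lemma~\ref{l:compare} into \eqref{e:KR} with $d=N$. This gives
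\[
\E Y\le e^{mN(\Theta_p(u)^++C\delta^{1/3})}\,c_{n,m}\iint e^{-n\mathcal Q_R(\lambda)/2}\prod_{i=1}^mt_i^{(n-m)/2}D_R(\lambda)\,\d\lambda\,\mu(\d R).
\]
By Lemma~\ref{l:scale}, we may replace $n\mathcal Q_R$ by $N\mathcal Q_R$ if we increase $C$. The integral with its prefactor $c_{n,m}$ then equals $\E|\mathcal X_n|$, by \eqref{e:KR} with $d=n$. Lemma~\ref{l:milnor}, applied in $\R^n$, gives $|\mathcal X_n|\le(2p)^{(n+1)m}$. Hence
\begin{equation}\label{e:EY}
\E Y\le e^{mN(\Theta_p(u)^++C\delta^{1/3})}.
\end{equation}

It remains to remove the two restrictions on the tuples. Let $\mathcal G$ be the event that $\|\nabla^2F(x)\|_\HS\le4p\sqrt N$ for all unit vectors $x$. For fixed unit vectors $y_j$, the Gaussian matrix $\sqrt{p(p-1)N}\,F(y_1,\dots,y_{p-2},\cdot,\cdot)$ has covariance at most the identity. Its Hilbert--Schmidt norm therefore exceeds $2N$ with probability at most $e^{-N^2/2}$. The supremum over all $y_j$ is at most twice the maximum over a $(2p)^{-1}$-net, which has at most $(5p)^{pN}$ elements. Thus $\Pro[\mathcal G^c]\le e^{-N^2/3}$.

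Let $Z=\Crt_N(u)$. By Lemma~\ref{l:milnor}, the span of fewer than $m$ points contains at most $(2p)^m$ critical points. So, on $\mathcal G$, either $Z\le2(2p)^m$ or $Y\ge(Z/2)^m$. Also $Z\le(2p)^{N+1}$ almost surely. Therefore
\[
\E Z^m\le2^m(2p)^{m^2}+2^m\,\E Y+(2p)^{(N+1)m}e^{-N^2/3}.
\]
The last term is at most one when $\delta$ is small, and \eqref{e:EY} completes the proof.
\end{proof}

\section{Logarithmic asymptotics of the moments}
\label{s:moments}

We claim that for every $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{e:norms}
\|\Crt_N(u)\|_{L^{\delta N}}\le e^{N(\Theta_p(u)^++\varepsilon)},\qquad
\|\Crt_{N,k}(u)\|_{L^{\delta N}}\le e^{N(\Theta_{0,p}(u)^++\varepsilon)}.
\end{equation}
The first bound is Theorem~\ref{t:central}, and it implies the second when $u\le-E_\infty$. Let $u>-E_\infty$, and choose $v>-E_\infty$ with $\Theta_p(v)\le\Theta_{0,p}(u)+\varepsilon/2$. By \eqref{e:ABC2}, we have $\Crt_{N,k}(u)\le\Crt_N(v)$ outside an event of probability at most $e^{-cN^2}$. On that event we use $\Crt_{N,k}(u)\le(2p)^{N+1}$. Its contribution to the norm is at most one if $\delta$ is small, and the claim follows.

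\subsection{Proof of Theorem~\ref{t:moments}}
In all the cases considered, \eqref{e:ABC} gives $\E Z_N=e^{N\Theta+o(N)}$, and \eqref{e:norms} gives $\|Z_N\|_{L^{s_N}}\le e^{N\Theta^++o(N)}$ for $s_N=o(N)$.

Suppose that $\Theta\ge0$. For $s\ge1$, the matching lower bound is Jensen's inequality. For $0<s<1$, it follows from H\"older's inequality in the form
\[
(\E Z_N)^{2-s}\le\E[Z_N^s]\,\E[Z_N^2]^{1-s}.
\]

Suppose that $\Theta<0$. Every fixed moment is then at most $e^{o(N)}$. Since $Z_N$ is an integer, H\"older's inequality gives, for every $q>1$,
\[
\Pro[Z_N>0]\le\E[Z_N^s]\le\Pro[Z_N>0]^{1-1/q}\,e^{o(N)}.
\]
Letting $q\to\infty$ after $N\to\infty$, we see that $\E[Z_N^s]$ has the same exponential rate for all $s>0$. For $s=1$ this rate is $\Theta$. \qed

\subsection{Proof of the upper bounds in Theorem~\ref{t:upper}}
In (a) and (b), take $\varepsilon$ equal to half the difference between $\theta$ and the corresponding threshold. Markov's inequality and \eqref{e:norms} bound the probability by $e^{-\varepsilon\delta N^2}$. In (c), use Markov's inequality and \eqref{e:ABC}. \qed

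\subsection{Proof of Corollary~\ref{c:saddles}}
The upper bound is \eqref{e:norms}. By the lower bound in Theorem~\ref{t:upper}(c), which is proved in Section~\ref{s:opt}, we have $\E[\Crt_{N,k}(u)^s]\ge e^{sN\theta-CN}$ for every $\theta<\Theta_{0,p}(u)$, with $C$ independent of $s$. \qed

\section{The lower deviations}
\label{s:lower}

In this section we prove the upper bounds on the probabilities in Theorem~\ref{t:lower}. We treat both parts at once. By \eqref{e:ThetaSigma}, we can choose $\lambda_0<\hat u$ with $\Sigma(\lambda_0)>\theta$, and with $\lambda_0<-2$ in case (a). Fix $0<\varepsilon<\Sigma(\lambda_0)-\theta$, and set $I_N=[\lambda_0-1/N,\lambda_0]$. Let
\[
\kappa=\min\{1,(|\lambda_0|-2)/2\}\ \text{ in case (a)},\qquad \kappa=\kappa_0/N\ \text{ in case (b)},
\]
where $\kappa_0$ is a small constant.

Let $\mathcal K$ be the set of $G\in\mathcal P$ with $|G(y_1,\dots,y_p)|\le K_0$ for all unit vectors $y_j$. For $K_0$ large, the net argument used above gives $\Pro[F\in\mathcal K]\to1$. The same holds conditionally on $\nabla F(x)=\lambda x$, uniformly in $\lambda\in I_N$. Indeed, this conditioning replaces the orthogonal projection of $F$ on a subspace of dimension $N$, whose norm is at most one with probability tending to one, by $(\lambda/p)\<x,\cdot\>^p$.

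\subsection{Stability of a critical point}

\begin{lemma}\label{l:stable}
There are $c_1\ge c_2>0$, depending only on $p$ and $K_0$, with the following properties. Let $G\in\mathcal K$, and let $x$ be a critical point of $G$, with multiplier $\lambda$, whose Hessian has no eigenvalue in $(-\kappa,\kappa)$.
\begin{itemize}
\item[(a)] Let $0<\varrho\le c_1\kappa$. Suppose that $h\in\mathcal P$ satisfies $|\nabla h|\le c_1\kappa\varrho$ and $\|\nabla^2h\|_\op\le c_1\kappa$ on the ball $B(x,\varrho)$. Then $G+h$ has exactly one critical point $y$, with multiplier $\lambda'$, such that $|(y,\lambda')-(x,\lambda)|\le\varrho$. It has the same index as $x$.
\item[(b)] $G$ has no other critical point within distance $c_2\kappa$ of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Critical points are the zeros of $\Phi_G(y,\lambda')=(\nabla G(y)-\lambda'y,\ (1-|y|^2)/2)$. By homogeneity, $\nabla^2G(x)x=(p-1)\lambda x$. The differential $L$ of $\Phi_G$ at $(x,\lambda)$ is thus the symmetric matrix
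\[
L=M\oplus\begin{pmatrix}(p-2)\lambda&-1\\-1&0\end{pmatrix}.
\]
Hence $\|L^{-1}\|_\op\le C/\kappa$, and the index of $L$ exceeds that of $M$ by one. On the ball of radius $\varrho$ around $(x,\lambda)$, we have $\|D\Phi_{G+h}-L\|_\op\le C\varrho+c_1\kappa$. Also $|\Phi_{G+h}(x,\lambda)|\le c_1\kappa\varrho$.

For $c_1$ small, the map $\zeta\mapsto\zeta-L^{-1}\Phi_{G+h}(\zeta)$ is therefore a $\frac12$-contraction of this ball into itself. Its fixed point is $(y,\lambda')$. All the matrices on the segment from $L$ to $D\Phi_{G+h}(y,\lambda')$ are symmetric and invertible, so the index is preserved. This proves (a). For (b), take $h=0$ and note that the multiplier $pG$ is Lipschitz on the sphere.
\end{proof}

\subsection{A well-spread family of critical points}

If $F\in\mathcal K$, call a critical point of $F$ \emph{good} when its multiplier is in $I_N$, its Hessian $M$ has no eigenvalue in $(-\kappa,\kappa)$, and $|\det M|\ge e^{N(\Omega(\lambda_0)-\varepsilon)}$. In case (a), we also require that $M$ be positive definite.

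\begin{lemma}\label{l:spread}
With probability at least $c$, we have $F\in\mathcal K$, and there is a probability measure $\bar\nu$ on the good points whose atoms have mass at most $e^{-N\theta}/4$ and which satisfies
\begin{equation}\label{e:design}
\iint\<x,x'\>^{2j}\,\bar\nu(\d x)\,\bar\nu(\d x')\le CN^{-j},\qquad 0\le j\le p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ give mass $1/|\det M|$ to each good point, with $\nu=0$ if $F\notin\mathcal K$, and let $|\nu|$ be its total mass. This weight cancels the determinants in the Kac--Rice formula. By \eqref{e:cov}, the density of $\nabla F(x)$ at $\lambda x$ is
\[
g(\lambda)=p^{-1/2}\Big(\frac{(p-1)N}{2\pi}\Big)^{N/2}e^{-N(p-1)\lambda^2/(2p)}.
\]
By Stirling's formula,
\begin{equation}\label{e:V}
\mathcal V:=\omega_N\int_{I_N}g(\lambda)\,\d\lambda=e^{N(\Sigma(\lambda_0)-\Omega(\lambda_0))+o(N)}.
\end{equation}
Given $\nabla F(x)=\lambda x$, the Hessian is $W-\lambda$, where $W$ has law $\GOE_{N-1}$. The condition on its spectrum holds with probability at least $3/4$. In case (a) this is because the extreme eigenvalues of $W$ tend to $\pm2$. In case (b) it follows from \eqref{e:wegner} if $\kappa_0$ is small. The condition on the determinant holds with probability tending to one, by Lemma~\ref{l:logdet}. Therefore
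\[
\mathcal V/2\le\E|\nu|\le\mathcal V .
\]

We claim that
\begin{equation}\label{e:pairs}
\E\iint\<x,x'\>^{2j}\,\nu(\d x)\,\nu(\d x')\le C\mathcal V^2N^{-j},\qquad0\le j\le p .
\end{equation}
The pairs $x'=\pm x$ contribute at most $2e^{-N(\Omega(\lambda_0)-\varepsilon)}\mathcal V$, which is at most $\mathcal V^2e^{-cN}$ by \eqref{e:V}. For the other pairs, write $r=\<x,x'\>$. Since $-x'$ is critical too, Lemma~\ref{l:stable}(b) gives $1-r^2\ge cN^{-2}$.

Let $g_r(\lambda,\lambda')$ be the density \eqref{e:dens} for $m=2$ and $d=N$, and write $\varphi_r$ for $\varphi_R$. By \eqref{e:cov}, $g_0(\lambda,\lambda')=g(\lambda)g(\lambda')$. We have $t_1=p-1$ and
\[
t_2=\frac{(p-1)(1-r^2)}{1-r^{2p-2}}\in\Big[1,\frac{p-1}{1+r^2}\Big].
\]
For $\lambda,\lambda'\in I_N$, Lemmas~\ref{l:GS} and \ref{l:Psi} therefore give
\begin{align*}
(1-r^2)^{\frac{N-3}2}\frac{g_r(\lambda,\lambda')}{g(\lambda)g(\lambda')}
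&\le\frac{\varphi_r}{\varphi_0\sqrt{1-r^2}}\,\frac{p-1}{t_2}\,e^{N(\Psi(t_2,\lambda')-\Sigma(\lambda'))}\\
&\le C(1-r^2)^{-C}e^{-cNr^2}.
\end{align*}
In the last step we also used that $(\varphi_0/\varphi_r)^2$, a ratio of determinants of $4\times4$ covariance matrices, does not depend on $N$ and is a trigonometric polynomial in $\arccos r$ which is positive on $(0,\pi)$. By the Kac--Rice formula, these pairs contribute to \eqref{e:pairs} at most
\[
C\mathcal V^2\,\frac{\omega_{N-1}}{\omega_N}\int_{1-r^2\ge cN^{-2}}r^{2j}(1-r^2)^{-C}e^{-cNr^2}\,\d r\le C\mathcal V^2N^{-j},
\]
since $\omega_{N-1}/\omega_N\le\sqrt N$. This proves \eqref{e:pairs}.

By the case $j=0$ and the Paley--Zygmund inequality, $\Pro[|\nu|\ge\mathcal V/4]\ge2c$ for some $c>0$. By Markov's inequality, all the integrals in \eqref{e:pairs} are at most $C'\mathcal V^2N^{-j}$ outside an event of probability $c$, if $C'$ is large. On the remaining event, $\bar\nu=\nu/|\nu|$ satisfies \eqref{e:design}. By \eqref{e:V}, its atoms have mass at most $e^{-N(\Sigma(\lambda_0)-\varepsilon)+o(N)}\le e^{-N\theta}/4$.
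\end{proof}

\subsection{Proof of the upper bounds in Theorem~\ref{t:lower}}

Let $\mathcal A\subset\mathcal P$ be the event of Lemma~\ref{l:spread}. Let $G\in\mathcal A$, with measure $\bar\nu$, and let $h\in\mathcal P$ satisfy $\|h\|\le\beta N^{p/4}$. We show that $G+h$ has many critical points if $\beta$ is small enough.

The left-hand side of \eqref{e:design} is the squared Hilbert--Schmidt norm of $\int x^{\otimes j}(x^{\otimes j})^T\,\bar\nu(\d x)$. This matrix thus has operator norm at most $CN^{-j/2}$. The derivative $\nabla^ih(x)$ is a constant multiple of the contraction of $h$ with $x^{\otimes(p-i)}$, so
\[
\int\|\nabla^ih(x)\|_\HS^2\,\bar\nu(\d x)\le C\|h\|^2N^{-(p-i)/2}\le C\beta^2N^{i/2},\qquad1\le i\le p .
\]
By Markov's inequality, there is a set $S$ of good points of $G$, with $\bar\nu(S)\ge1/2$, on which $\|\nabla^ih\|_\HS\le C\beta N^{i/4}$ for all $1\le i\le p$. In particular $|S|\ge2e^{N\theta}$. By Taylor's formula, for $x\in S$,
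\[
|\nabla h|\le C\beta N^{1/4},\qquad\|\nabla^2h\|_\op\le C\beta N^{1/2}\qquad\text{on }B(x,N^{-1/4}).
\]

Let $\beta_0$ be a small constant, and choose
\begin{align*}
\varrho&=N^{-1/4},&\beta&=\beta_0N^{-1/2}&&\text{in case (a)},\\
\varrho&=c_2\kappa/3,&\beta&=\beta_0N^{-9/4}&&\text{in case (b)}.
\end{align*}
Then Lemma~\ref{l:stable}(a) applies at every $x\in S$. The resulting critical points of $G+h$ are distinct, by Lemma~\ref{l:stable}(b). Their multipliers are at most $\lambda_0+\varrho<\hat u$, and in case (a) they are local minima.

The events in Theorem~\ref{t:lower} therefore imply that $\operatorname{dist}(F,\mathcal A)\ge\beta N^{p/4}$. A standard Gaussian measure $\gamma$ satisfies $\gamma(A)\,\gamma(\operatorname{dist}(\cdot,A)\ge y)\le e^{-y^2/4}$ for every Borel set $A$; see \cite{Led01}. Hence
\[
\Pro\big[\operatorname{dist}(F,\mathcal A)\ge\beta N^{p/4}\big]\le C\exp\{-\beta^2N^{1+p/2}\}.
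\]
Finally, $\beta^2N^{1+p/2}$ equals $\beta_0^2N^{p/2}$ in case (a) and $\beta_0^2N^{(p-7)/2}$ in case (b). \qed

\section{Optimality of the speeds}
\label{s:opt}

The remaining bounds are obtained by adding a deterministic polynomial to $F$. For $h\in\mathcal P$ and a Borel set $\mathcal A\subset\mathcal P$, the Cameron--Martin formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:CM}
\Pro[F\in\mathcal A]\ge\Pro[F+h\in\mathcal A]^2\,e^{-p(p-1)N\|h\|^2}.
\end{equation}
In this section $x_1,\dots,x_N$ are the coordinates of $x$, $(e_j)$ is the standard basis, and $\nabla_{\rm sp}$ is the covariant derivative on the sphere. Since symmetrization does not increase the norm of a tensor,
\begin{equation}\label{e:hnorm}
\big\|x_1^j|x|^{p-j}\big\|^2\le N^{(p-j)/2}\qquad\text{when $p-j$ is even}.
\end{equation}

\subsection{Creating critical points}

\begin{lemma}\label{l:create}
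Let $\lambda_0\in\R$ and $D\ge0$ satisfy $\lambda_0-pD<\hat u$, and let $\theta<\Sigma(\lambda_0)$. Let $Z=\Crt_N(u)$ or, if $\lambda_0<-2$, let $Z=\Crt_{N,k}(u)$. Then $\Pro[Z\ge e^{N\theta}]\ge e^{-CN^2}$. If $D=0$, this probability is at least $e^{-CN}$.
\end{lemma}

\begin{proof}
When $Z=\Crt_N(u)$, take $k=0$ below and ignore the index. Choose $s\in(0,1)$ with $\Sigma(\lambda_0)+\frac12\log(1-s^2)>\theta$. Set $a=pD/(2s^{p-2})$ and $b=(p-2)a/(ps^2)$. Then $\psi(y)=-ay^{p-2}+by^p$ satisfies
\[
\psi(s)=-D,\qquad\psi'(s)=0,\qquad\psi''(s)\ge0 .
\]
For a large constant $L$, let
\[
h(x)=-ax_1^{p-2}|x|^2+bx_1^p-Lx_1^{p-2}(x_2^2+\dots+x_{k+1}^2).
\]
By \eqref{e:hnorm}, $\|h\|^2\le CN$, and $\|h\|^2\le C$ if $D=0$.

Let $\mathcal R$ be the set of unit vectors for which $|x_1-s|,|x_2|,\dots,|x_{k+1}|$ are all at most $1/N$. Its surface measure is at least $\omega_N(1-s^2)^{N/2}N^{-C}$. On $\mathcal R$, we have $h=-D+O(1/N)$, $|\nabla_{\rm sp}h|=O(1/N)$, and
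\[
\nabla^2_{\rm sp}h=\Big(\psi''(s)e_1e_1^T-2Ls^{p-2}\sum_{j=2}^{k+1}e_je_j^T\Big)\Big|_{x^\perp}+O(1/N)
\]
in operator norm.

A point $x\in\mathcal R$ is critical for $F+h$ when $\nabla F(x)=\lambda x-\nabla_{\rm sp}h(x)$ for some $\lambda$. We keep only $\lambda\in I_N=[\lambda_0-1/N,\lambda_0]$. The multiplier for $F+h$ is then $\lambda+ph(x)<\hat u$. The density of $\nabla F(x)$ at this value is $g(\lambda)(1-o(1))$, with $g$ as in Section~\ref{s:lower}. The conditional Hessian is $W-\lambda+\nabla_{\rm sp}^2h(x)$, where $W$ has law $\GOE_{N-1}$. By Lemma~\ref{l:logdet}, its determinant has modulus $e^{N\Omega(\lambda_0)+o(N)}$ with probability tending to one.

If $\lambda_0<-2$, then also $c\le W-\lambda\le|\lambda_0|+4$ with probability tending to one. In that case the Hessian is positive on the tangent vectors orthogonal to $e_2,\dots,e_{k+1}$. For $L$ large, it is negative on the span of the projections of $e_2,\dots,e_{k+1}$ on $x^\perp$. So its index is $k$.

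Let $Z'$ be the count $Z$ for the polynomial $F+h$. The Kac--Rice formula and \eqref{e:V} give
\[
\E Z'\ge(1-s^2)^{N/2}e^{N\Sigma(\lambda_0)-o(N)}\ge2e^{N\theta}.
\]
Since $Z'\le(2p)^{N+1}$ almost surely, it follows that $\Pro[Z'\ge e^{N\theta}]\ge e^{-CN}$. We conclude by \eqref{e:CM}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:upper}]
We apply Lemma~\ref{l:create} and \eqref{e:ThetaSigma}. For (a), take $\lambda_0=0$ and $D$ large. For (b), take $\lambda_0$ slightly below $-2$ and $D$ large. In (c) we necessarily have $u<-E_\infty$, and we take $\lambda_0$ slightly below $\hat u$ and $D=0$.
\end{proof}

\subsection{Destroying local minima}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:lower}(a)]
Let $j\in\{1,2\}$ have the parity of $p$, and let $h=-Lx_1^j|x|^{p-j}$. By \eqref{e:hnorm}, $N\|h\|^2\le L^2N^{\lceil p/2\rceil}$. In view of \eqref{e:CM}, it suffices to show that $F+h$ has at most two local minima when $F\in\mathcal K$ and $L$ is large.

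For $F\in\mathcal K$, both $\nabla_{\rm sp}F$ and $\nabla^2_{\rm sp}F$ are bounded by a constant $C$. At a critical point of $F+h$ we thus have $L|x_1|^{j-1}\sqrt{1-x_1^2}\le C$. For $L$ large, this forces $x_1^2\ge9/10$, or else $j=2$ and $x_1^2\le1/10$. Let $v$ be the projection of $e_1$ on $x^\perp$, so that $|v|^2=1-x_1^2$. Then
\[
\nabla^2_{\rm sp}h=Lx_1I\quad(j=1),\qquad\nabla^2_{\rm sp}h=2L\big(x_1^2I-vv^T\big)\quad(j=2).
\]
For $j=2$ and $x_1^2\le1/10$, the Hessian of $F+h$ is negative in the direction $v$, so there is no minimum there. On each of the two caps forming $\{x_1^2\ge9/10\}$, the function $F+h$ is strictly geodesically convex or concave. Each cap therefore contains at most one critical point.
\end{proof}

\appendix
\section{Determinants of deformed GOE matrices}
\label{a:det}

We use Wigner's theorem and Gaussian concentration, as in \cite{AGZ10}, together with the Wegner estimate of Aizenman, Peled, Schenker, Shamis and Sodin \cite[Theorem 1]{APSSS17}. In our normalization, the latter states the following. If $W$ has law $\GOE_d$ and $T$ is any deterministic real symmetric matrix, then for every interval $I$,
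\begin{equation}\label{e:wegner}
\E\,\#\{\text{eigenvalues of }T+W\text{ in }I\}\le C\sqrt{dN}\,|I|,
\end{equation}
with an absolute constant $C$. Since $\int_\R\log(1+\eta^2/y^2)\,\d y=2\pi\eta$, it follows that for $\eta>0$ the nonnegative variable below satisfies
\begin{equation}\label{e:reg}
\E\big[\log|\det(T+W+\ii\eta)|-\log|\det(T+W)|\big]\le C\sqrt{dN}\,\eta .
\end{equation}
The density of $\mu_{\rm sc}$ is at most $1/\pi$, so the same integral gives
\begin{equation}\label{e:regsc}
0\le\int\log|y-\lambda+\ii\eta|\,\mu_{\rm sc}(\d y)-\Omega(\lambda)\le\eta .
\end{equation}
Regularizing a determinant in this way is standard; see \cite{BBM22}.

\begin{lemma}\label{l:logdet}
Let $W$ have law $\GOE_{N-1}$. Let $\lambda_N\to\lambda_0$, and let $T_N$ be deterministic symmetric matrices with $\|T_N\|_\HS^2=o(N)$. Then $N^{-1}\log|\det(W-\lambda_N+T_N)|\to\Omega(\lambda_0)$ in probability.
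\end{lemma}

\begin{proof}
By Wigner's theorem and the Hoffman--Wielandt inequality, $N^{-1}\log|\det(W-\lambda_N+T_N+\ii\eta)|$ converges in probability to $\int\log|y-\lambda_0+\ii\eta|\,\mu_{\rm sc}(\d y)$. Let $\eta\to0$, and use \eqref{e:reg} and \eqref{e:regsc}.
\end{proof}

\begin{lemma}\label{l:block}
Let $\delta>0$ be small, $N\ge N_0(\delta)$, $m=\lfloor\delta N\rfloor$ and $n=5m$. Let $A$ be a deterministic real symmetric matrix of size $m-1$, let $\lambda\in\R$, and set
\[
\widehat M^d=\begin{pmatrix}A&B^T\\B&W-\lambda\end{pmatrix}.
\]
Here $W$ has law $\GOE_{d-m}$, and $B$ is independent of $W$ and has independent $\mathcal N(0,1/N)$ entries. The following bounds hold uniformly in $A$ and $\lambda$, with an absolute constant $C$.
\begin{itemize}
\item[(a)] For $d=N$,
\[
\big(\E|\det\widehat M^N|^m\big)^{1/m}\le|\det(A+\ii)|\,e^{(N-m)\Omega(\lambda)+C\delta^{1/3}N}.
\]
\item[(b)] For $d=n$, with probability at least $1-2e^{-m/8}$,
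\begin{equation}\label{e:Bgood}
\delta/5\le B^TB\le1 .
\end{equation}
On this event, if $q$ is the number of eigenvalues of $A$ in $(-2,2)$,
\[
\E\big[\log|\det\widehat M^n|\,\big|\,B\big]\ge\log|\det(A+\ii)|-q\log(1+\lambda^2)+(n-m)\Omega(\lambda)-C\delta^{1/3}N .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\eta=\delta^{1/3}$. By the Schur complement formula,
\[
|\det\widehat M^N|\le|\det(\widehat M^N+\ii\eta)|=|\det(A+\ii\eta)|\,|\det(W-\lambda+\ii\eta)|\,|\det(I-K)|,
\]
where $K=(A+\ii\eta)^{-1}B^T(W-\lambda+\ii\eta)^{-1}B$. The first factor is at most $|\det(A+\ii)|$.

The sum of the moduli of the eigenvalues of $K$ is at most its trace norm, hence at most $\eta^{-2}\|B\|_\HS^2$. By the inequality of arithmetic and geometric means,
\[
|\det(I-K)|\le\big(1+\|B\|_\HS^2/(m\eta^2)\big)^m .
\]
The variable $N\|B\|_\HS^2$ is chi-square with at most $mN$ degrees of freedom, so its $L^{m^2}$ norm is at most $mN+2m^2\le2mN$. The right-hand side above is thus independent of $W$ and has $L^m$ norm at most $(1+2\eta^{-2})^m\le e^{C\delta^{1/3}N}$.

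For the middle factor, note that $y\mapsto\log|y-\lambda+\ii\eta|$ is $(2\eta)^{-1}$-Lipschitz for every $\lambda$. The mean spectral measure of $W$ converges in Wasserstein distance to the semicircle law of radius $2\sqrt{1-\delta}$, which is within distance $2\delta$ of $\mu_{\rm sc}$. By \eqref{e:regsc}, uniformly in $\lambda$,
\[
\E\log|\det(W-\lambda+\ii\eta)|\le(N-m)\big(\Omega(\lambda)+\eta+2\delta/\eta\big).
\]
By the Hoffman--Wielandt inequality, $\log|\det(W-\lambda+\ii\eta)|$ is an $\eta^{-1}$-Lipschitz function of the underlying standard Gaussian variables. The $L^m$ norm of the middle factor is therefore at most the exponential of this mean times $e^{m/(2\eta^2)}$. Since $m/\eta^2\le\delta^{1/3}N$, part (a) follows.

(b) The matrix $\sqrt N B$ is a standard Gaussian matrix of size $4m\times(m-1)$. By \cite[Theorem II.13]{DS01}, its singular values lie in $[\frac12\sqrt m,\frac72\sqrt m]$ with probability at least $1-2e^{-m/8}$. This gives \eqref{e:Bgood}. Fix such a $B$, and write $\E_W$ for the expectation over $W$.

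Suppose first that $A$ is invertible, and let $T=-\lambda-BA^{-1}B^T$. Then $\det\widehat M^n=\det A\,\det(T+W)$. Since $\|(T+W+\ii)^{-1}\|_\op\le1$, we have
\[
|\det(T+\ii)|\le|\det(T+W+\ii)|\,(1+\|W\|_\op)^{4m}.
\]
Using $\E\|W\|_\op\le2$ and \eqref{e:reg} with $\eta=1$, we obtain
\begin{align*}
\E_W\log|\det\widehat M^n|&\ge\log|\det A\,\det(T+\ii)|-C\sqrt\delta N\\
&=4m\log|\lambda-\ii|+\log|\det S|-C\sqrt\delta N,
\end{align*}
where $S=A+B^TB/(\lambda-\ii)$. The equality comes from computing the determinant of $\left(\begin{smallmatrix}A&B^T\\B&\ii-\lambda\end{smallmatrix}\right)$ by each of its two Schur complements. By Fatou's lemma, the resulting bound extends to singular $A$.

By \eqref{e:Bgood}, the imaginary part of $S$ is at least $\delta/(5(1+\lambda^2))$, so all singular values of $S$ are at least this number. Also $\|S-A\|_\op\le1$. Let $\alpha_j$ and $s_j$ be the ordered singular values of $A$ and $S$. If $\alpha_j\ge2$, then $s_j\ge\alpha_j-1\ge|\alpha_j+\ii|/\sqrt5$. If $\alpha_j<2$, then $s_j\ge\delta|\alpha_j+\ii|/(12(1+\lambda^2))$. Hence
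\[
|\det S|\ge(\delta/12)^m(1+\lambda^2)^{-q}\,|\det(A+\ii)| .
\]
Finally, $\log|\lambda-\ii|\ge\Omega(\lambda)-C$ for all $\lambda$, and $n-m=4m$. This proves (b).
\end{proof}

\end{document}
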